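\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sort,round]{natbib}

\title{Algebraic Factor Analysis:\\ Singularities, Degrees and the Number of Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\trace}{tr}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\tV}{\widetilde V}
\newcommand{\DD}{\mathcal{D}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In factor analysis, the covariance matrix of $p$ observed variables is the sum of a diagonal matrix and a positive semidefinite matrix of rank at most $m$. We study the algebraic variety of such matrices by allowing the diagonal summand to have infinite entries. For all $p$ and $m$, this yields the singular locus, the degree, and determinantal equations that involve at most $2m+2$ variables at a time. For the models with zero degrees of freedom we determine the number of decompositions of a general matrix. These numbers are $1,2,12,286,33592,\dots$, and they count standard shifted tableaux of staircase shape. On an open set of covariance matrices, all of the decompositions are real and statistically admissible.
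\end{abstract}

\section{Introduction}

Factor analysis explains the correlations among $p$ observed variables by $m$ hidden factors. For Gaussian variables this amounts to writing the covariance matrix as
\begin{equation}\label{eq:model}
\Psi=\Sigma+\Lambda\Lambda^\top,\qquad \Sigma>0\text{ diagonal},\quad \Lambda\in\RRR^{p\times m}.
\end{equation}
Two questions have accompanied the model since the work of \citet{spearman}. Which matrices $\Psi$ can be written in this form, and for how many matrices $\Sigma$?

The classical answers to the first question are the tetrads for one factor and the pentad of \citet{kelley} for two. \citet{dss} initiated the systematic study of the ideal $I_{p,m}$ of all polynomials that vanish on the model, and of its variety $V_{p,m}$. They found the dimension of $V_{p,m}$ and, with one exception, computed its degree for $p\le 9$ and $m\le5$. They described the singular locus for $m=1$ and for the pentad, and they posed the determination of this locus in general, or even of its dimension, as an open problem. They also asked whether $V_{p,m}$ is determined by principal submatrices of bounded size, and suggested the size $2m+2$. Since then, the two-factor ideal has been determined by \citet{sullivant} and \citet{brouwer}. \citet{draisma} proved that a bounded size exists for every $m$, without an estimate for it. For $m\le2$, \citet{xiao} showed that $2m+2$ suffices even for the real model (\ref{eq:model}). The singularities have received attention because they govern likelihood ratio tests \citep{drton} and Bayesian model selection \citep{slt}.

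The second question depends on the number $k=\binom{p-m}{2}-m$ of degrees of freedom, which goes back to \citet{ledermann}. If $k<0$, then a general matrix in the model has infinitely many decompositions. If $k>0$, then it has only one, as conjectured by \citet{shapiro} and proved by \citet{bekker}. The remaining case $k=0$ is known as the \emph{Ledermann bound}. It occurs for
\[
(p,m)=(3,1),\ (6,3),\ (10,6),\ (15,10),\ (21,15),\ \dots
\]
For $(3,1)$ the decomposition is unique, and for $(6,3)$ \citet{wilson} found a correlation matrix with two decompositions. To our knowledge, the number has not been determined beyond these cases.

In this paper we settle these problems about singularities, degrees, submatrices and decompositions for all $p$ and $m$. The common starting point, explained in Section~\ref{sec:setup}, is to let each diagonal entry of $\Sigma$ range over a projective line. The group $SL_2(\CCC)^p$ then acts on the problem, and a decomposition at infinity is no different from a finite one. In Section~\ref{sec:invariants} we deduce explicit equations for $V_{p,m}$ and show that the size $2m+2$ is correct.

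In Section~\ref{sec:sing} we prove that the singular locus is the closure of the set of matrices with more than one decomposition, and we parametrize it. Apart from two small cases, its codimension in $V_{p,m}$ is $\min\{p-m,k\}$. Section~\ref{sec:degree} gives a closed formula for the degree. The pentad turns out to be followed by irreducible invariants of degrees $54$, $2002$, $335920$, and so on.

Section~\ref{sec:solutions} treats the Ledermann bound. For the five models listed above, a general matrix has $1$, $2$, $12$, $286$ and $33592$ complex decompositions, and the sequence continues with the numbers of standard shifted tableaux of staircase shape. One might hope that the positivity constraints in (\ref{eq:model}) rule out most of them. We show that they need not rule out any. An explicit Toeplitz matrix, and every covariance matrix near it, has the full number of admissible decompositions. It follows that the likelihood function can have a number of local maxima that is superexponential in $m$. Section~\ref{sec:future} lists some remaining problems.

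\section{Algebraic setup}\label{sec:setup}

Let $1\le m<p$ and $[p]=\{1,\dots,p\}$, and let $\SSS^p$ be the space of complex symmetric $p\times p$-matrices. The variety $V_{p,m}\subseteq\SSS^p$ is the closure of the set of sums $\Sigma+\Gamma$ with $\Sigma$ diagonal and $\rank(\Gamma)\le m$. This definition also makes sense for $m=0$. Throughout the paper,
\[
c=p-m\qquad\text{and}\qquad k=\binom c2-m=\binom{c+1}{2}-p .
\]
The codimension of $V_{p,m}$ is $\max\{k,0\}$ \citep[Theorem~2]{dss}.

A \emph{solution} for $\Psi\in\SSS^p$ is a vector $\sigma\in\CCC^p$ such that $\Gamma=\Psi-\Sigma$ has rank at most $m$, where $\Sigma=\diag(\sigma)$. The solution is \emph{regular} if the rank equals $m$. It is \emph{admissible} if all $\sigma_i$ are positive and $\Gamma$ is real positive semidefinite.

Now let $\sigma\in(\PPP^1)^p$, with $\sigma_i=x_i/y_i$, and put
\[
W(\Psi,\sigma)=\ker\big(\diag(y)\Psi-\diag(x)\big).
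\]
If $B=\{i:\sigma_i\ne\infty\}$, then this is the kernel of $\Psi_{B\times B}-\diag(\sigma_B)$, padded with zeros. We call $\sigma$ a \emph{generalized solution} for $\Psi$ if $\dim W(\Psi,\sigma)\ge c$. These pairs $(\Psi,\sigma)$ form a closed subset $\tV$ of $\SSS^p\times(\PPP^1)^p$, and the projection $\pi:\tV\to\SSS^p$ is proper. We apply the word regular also to points of $\tV$.

The space $W(\Psi,\sigma)$ can be identified with the intersection of two Lagrangian subspaces of $\CCC^{2p}=(\CCC^2)^p$. One is the graph $\{(\Psi w,w):w\in\CCC^p\}$, and the other is the direct sum of the lines $\CCC(x_i,y_i)$. An element $g\in SL_2(\CCC)^p$ is a symplectic matrix with four diagonal $p\times p$-blocks $G_{ij}$. It acts on each $\sigma_i$ by a M\"obius transformation. It takes the graph of $\Psi$ to the graph of the symmetric matrix
\[
g\Psi=(G_{11}\Psi+G_{12})(G_{21}\Psi+G_{22})^{-1},
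\]
whenever the inverse exists. Thus $g$ defines an isomorphism between two open subsets of $\SSS^p$, and
\[
\dim W(g\Psi,g\sigma)=\dim W(\Psi,\sigma).
\]
This action is familiar from the study of principal minors \citep{holtz,oeding}. We use it as follows. Given $\Psi$ and finitely many generalized solutions, a general $g$ close to the identity is defined at $\Psi$ and makes all these solutions finite.

\begin{proposition}\label{prop:setup}
The variety $\tV$ is irreducible of dimension $\binom{p+1}{2}-k$, and $\pi(\tV)=V_{p,m}$. The regular points form a smooth dense open subset of $\tV$. At a regular point with $W=\ker\Gamma$, the kernel of the differential of $\pi$ is isomorphic to
\begin{equation}\label{eq:ram}
\{\Delta\text{ diagonal}:\ u^\top\Delta w=0\text{ for all }u,w\in W\}.
\end{equation}
\end{proposition}

\begin{proof}
The part of $\tV$ where $\sigma$ is finite is the product of $\CCC^p$ with the variety of symmetric matrices of rank at most $m$. That variety is irreducible of codimension $\binom{c+1}2$. It is smooth at a matrix $\Gamma$ of rank $m$, and its tangent space there consists of the forms that vanish on $\ker\Gamma$. This gives (\ref{eq:ram}). The finite part is dense, because $(\Psi,\sigma)$ is the limit of $(g\Psi,g\sigma)$ as $g$ tends to the identity. Since $\pi$ is proper, $\pi(\tV)$ is the closure of the image of the finite part, which is $V_{p,m}$.
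\end{proof}

We call a regular solution \emph{ramified} if the space (\ref{eq:ram}) is non-zero. So it is unramified exactly when the squares of the $p$ coordinate functions are linearly independent on $W$. This is the classical criterion for local identifiability \citep{anderson,shapiro}.

Call a subspace of $\CCC^p$ \emph{isotropic} for $\Psi$ if the $p$ alternating forms
\[
\omega_i(u,w)=u_i(\Psi w)_i-w_i(\Psi u)_i
\]
all vanish on it.

\begin{corollary}\label{cor:closure}
The following are equivalent for $\Psi\in\SSS^p$.
\begin{itemize}
\item[(a)] $\Psi\in V_{p,m}$.
\item[(b)] For some $j\in\{0,\dots,m\}$, some principal submatrix of size $p-j$ is the sum of a diagonal matrix and a matrix of rank at most $m-j$.
\item[(c)] $\Psi$ has an isotropic subspace of dimension $c$.
\end{itemize}
\end{corollary}

\begin{proof}
Both (a) and (b) say that $\Psi$ has a generalized solution. The form $\omega_i$ vanishes on a subspace $W$ if and only if the vectors $((\Psi w)_i,w_i)$, $w\in W$, lie on a line in $\CCC^2$. Hence $W$ is isotropic if and only if it lies in some $W(\Psi,\sigma)$.
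\end{proof}

\begin{example}
Let $(p,m)=(3,1)$, and suppose that $\psi_{23}=0$ and $\psi_{12}\psi_{13}\neq0$. Then $\Psi$ has no solution, but it has the generalized solution $(\infty,\psi_{22},\psi_{33})$.
\end{example}

\section{Invariants for any number of factors}\label{sec:invariants}

\citet[Section~6]{dss} used multilinear resultants to produce individual invariants. With the points at infinity accounted for, this method gives a complete set of equations. Consider the polynomials in $x_1,\dots,x_p$ that have degree at most $i$ in $x_i$ for each $i$. They form a space of dimension $(p+1)!$, which contains the polynomials
\begin{equation}\label{eq:columns}
x_1^{a_1}\cdots x_p^{a_p}\cdot\det\big((\Psi-\diag(x))_{R\times C}\big).
\end{equation}
Here $|R|=|C|=m+1$, and $0\le a_i\le i$ for all $i$, with $a_i<i$ for $i\in R$. Let $\mathcal S_{p,m}(\Psi)$ be the matrix whose columns are the coefficient vectors of the polynomials (\ref{eq:columns}). It has $(p+1)!$ rows. Up to sign, each non-zero entry is a minor of $\Psi$ of size between $0$ and $m+1$.

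\begin{theorem}\label{thm:equations}
The variety $V_{p,m}$ is the zero set of the minors of size $(p+1)!$ of $\mathcal S_{p,m}(\Psi)$.
\end{theorem}

\begin{proof}
Fix $\Psi$. The $(m+1)$-minors of $\diag(y)\Psi-\diag(x)$ generate a multihomogeneous ideal $\mathfrak a$, whose zeros in $(\PPP^1)^p$ are the generalized solutions. After homogenization, the polynomials (\ref{eq:columns}) span the part of $\mathfrak a$ of multidegree $(1,2,\dots,p)$. If $\Psi\in V_{p,m}$, then they have a common zero, so $\mathcal S_{p,m}(\Psi)$ does not have full row rank.

If $\Psi\notin V_{p,m}$, then the multilinear forms in $\mathfrak a$ have no common zero. Neither do $p+1$ general ones among them, so these have an exact Koszul complex of sheaves. We twist it by $\mathcal O(1,2,\dots,p)$, which is the multidegree of the Sylvester formula of \citet{sz}. The $j$-th term $\mathcal K_j$ is then a direct sum of copies of $\mathcal O(1-j,\dots,p-j)$. For $2\le j\le p+1$ one of these degrees equals $-1$, so $\mathcal K_j$ has no cohomology by the K\"unneth formula. Hence $H^0(\mathcal K_1)\to H^0(\mathcal K_0)$ is bijective, and $\mathcal S_{p,m}(\Psi)$ has full row rank.
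\end{proof}

The next theorem shows that these equations are needed only for $p\le 2m+2$. It confirms the value suggested by \citet{dss} for the radical version of their Question~29. The statement concerns the variety and does not address the inequalities in (\ref{eq:model}).

\begin{theorem}\label{thm:finite}
Let $p\ge2m+2$. A matrix lies in $V_{p,m}$ if and only if all its principal submatrices of size $2m+2$ lie in $V_{2m+2,m}$.
\end{theorem}

\begin{proof}
Fix $\Psi$, and let $\nu$ be the largest dimension of an isotropic subspace. We claim that the intersection $A$ and the sum $B$ of any non-empty finite family of $\nu$-dimensional isotropic subspaces satisfy
\begin{equation}\label{eq:hajnal}
\dim A+\dim B\ge2\nu .
\end{equation}
This is a linear version of a lemma of \citet{hajnal} on cliques in graphs, and it has the same proof. It is clear for one subspace. Suppose that we add a subspace $W$ to the family. Every $\omega_i$ vanishes on $A\times B$ and on $W\times W$. So $A+(B\cap W)$ is isotropic, and
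\[
\dim A+\dim(B\cap W)-\dim(A\cap W)\le\nu=\dim W .
\]
This says that $\dim(A\cap W)+\dim(B+W)\ge\dim A+\dim B$, which proves (\ref{eq:hajnal}).

Now suppose that $\Psi\notin V_{p,m}$, but that all its principal submatrices of size $p-1$ lie in $V_{p-1,m}$. Apply Corollary~\ref{cor:closure} to the submatrix that omits $i$, and pad with a zero. We obtain a subspace $W_i\subseteq\{w:w_i=0\}$ of dimension $p-1-m$ that is isotropic for $\Psi$. Hence $\nu=p-1-m$. The $W_i$ intersect in zero, so (\ref{eq:hajnal}) gives $p\ge 2(p-1-m)$, that is, $p\le2m+2$. The ``if'' direction follows by induction on $p$, and the converse is clear.
\end{proof}

The size $2m+2$ cannot be lowered. This is shown by the example of \citet{xiao}, the direct sum of $m+1$ copies of $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.

\section{Singularities}\label{sec:sing}

In this section $k\ge1$, and hence $c\ge3$. We write $V=V_{p,m}$. Both $V$ and $\tV$ have dimension $d=p+cm+\binom{m+1}2$.

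A \emph{type} is a pair $(T,r)$, where $T\subseteq[p]$ has cardinality $t\ge1$, and
\[
0\le r\le c,\qquad 2r\le t\le m+r .
\]
Put $e=m+r-t$. Let $Z_{T,r}$ be the closure of the set of matrices
\begin{equation}\label{eq:Z}
\Sigma+\Gamma_0+DMD,\qquad M=Q\,\diag(0_r,I_r,a_1,\dots,a_{t-2r})\,Q^\top .
\end{equation}
Here $\Sigma$ and $D$ are diagonal, $\Gamma_0\in\SSS^p$ has rank at most $e$, the $a_i$ are complex numbers, and $Q\in SO_t(\CCC)$. The matrix $M$ occupies the block $T\times T$ and is padded with zeros. The variety $Z_{T,r}$ is irreducible. We abbreviate
\[
Z_T=Z_{T,r}\quad\text{if }t=2r,\qquad\qquad Z_*=Z_{[p],c}\quad\text{if }m\ge c .
\]
In statistical terms, $Z_T$ describes $r$ factors that load only on the $2r$ variables in $T$, where they contribute a rescaled projection matrix.

\begin{theorem}\label{thm:sing}
Let $k\ge1$. The singular locus of $V_{p,m}$ is the closure of the set of matrices with more than one solution. It is the union of the varieties $Z_T$ with $|T|=2r$ and $1\le r\le\min\{m,c-1\}$, together with $Z_*$ if $m\ge c$. Its codimension in $V_{p,m}$ equals
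\[
\min\Big\{\,p-m,\ \binom{p-m}{2}-m\Big\},
\]
except for $(p,m)=(4,1)$ and $(5,2)$, where it equals $3$.
\end{theorem}

We first classify the ways in which identifiability can fail. A \emph{double point} is a triple $(\Psi,\sigma,\sigma')$ in which $\sigma\ne\sigma'$ are regular solutions for $\Psi$. Put
\[
\Gamma=\Psi-\Sigma,\quad \Delta=\Sigma'-\Sigma,\quad W=\ker\Gamma,\quad W'=\ker(\Gamma-\Delta).
\]
Let $T$ be the support of $\Delta$, and let $E=\ker\Delta=\{w:w_T=0\}$. The spaces $W\cap W'$, $W\cap E$ and $W'\cap E$ coincide. Call this space $U$, and write its dimension as $c-r$. The projections $W_T$ and $W'_T$ to $\CCC^T$ have dimension $r$. They are orthogonal with respect to $\Delta$, because $w^\top\Delta w'=w^\top\Gamma w'=0$ for $w\in W$ and $w'\in W'$. Hence $2r\le t$. Moreover $e=\dim E/U\ge0$, so $(T,r)$ is a type. Let $\DD_{T,r}$ be the set of double points of this type, and put
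\[
h(t,r)=(t-r)(c-r-1)+\binom r2 .
\]

\begin{proposition}\label{prop:double}
For every type, $\DD_{T,r}$ is irreducible of dimension $d-h(t,r)$. The ramified points have codimension at least two in $\tV$. A general matrix in $V$ has exactly one generalized solution.
\end{proposition}

The last statement is a complex version of the theorem of \citet{bekker}.

\begin{proof}
We build a double point in stages. First choose $\Sigma$ and $\Delta$. Then choose $U\subseteq E$, the space $W_T$, and the space $W'_T$ inside the $\Delta$-orthogonal complement of $W_T$. The spaces $W$ and $W'$ are now given by linear maps from $W_T$ and $W'_T$ to $E/U$, subject to the open condition $W\cap W'=U$.

On $W+W'$ the matrix $\Gamma$ must be given by $\Gamma(w+w')=\Delta w'$. This is well defined because $\Delta U=0$, and it is symmetric by orthogonality. Since $W+W'$ has codimension $m-r$, the possible $\Gamma$ form an affine space of dimension $\binom{m-r+1}{2}$. Finally we impose the open condition that $\Gamma$ and $\Gamma-\Delta$ have rank $m$.

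The result is non-empty. Indeed, take $\Delta$ equal to the identity on $T$, and
\begin{equation}\label{eq:diagonal}
\Gamma=\diag(0_r,I_r,a_1,\dots,a_{t-2r})\oplus\diag(I_e,0_{c-r}),
\end{equation}
where the first summand sits on $T$ and the $a_i\ne0,1$ are distinct. Each stage is an open subset of a Grassmann bundle or an affine bundle. So $\DD_{T,r}$ is irreducible, of dimension
\[
p+t+(c-r)e+r(t-r)+r(t-2r)+2re+\binom{m-r+1}2\;=\;d-h(t,r).
\]

At a ramified point, take $\Delta\neq0$ in (\ref{eq:ram}), let $T$ be its support, and put $r=\dim W_T$. The form $\Delta$ vanishes on $W_T$, so $(T,r)$ is again a type. We count the choices of $\Sigma$, of $\Delta$ up to scaling, and of $W\cap E$, $W_T$, $W$ and $\Gamma$. The ramified points of this type have dimension at most
\[
p+(t-1)+(c-r)e+\Big[r(t-r)-\binom{r+1}2\Big]+re+\binom{m+1}2\;=\;d-h(t,r)-1 .
\]

We always have $h(t,r)\ge1$. For $r\le c-2$ the first summand of $h$ is positive. For $r=c-1$ we have $h=\binom{c-1}2$, and for $r=c$ we have $h=k+p-t$. This proves the second statement. The third follows because the double points and the non-regular points have dimension less than $d$.
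\end{proof}

\begin{proposition}\label{prop:Z}
The closure of the image of $\DD_{T,r}$ in $V$ is $Z_{T,r}$. Every $Z_{T,r}$ is contained in one of the varieties listed in Theorem~\ref{thm:sing}.
\end{proposition}

\begin{proof}
For general parameters in (\ref{eq:Z}), put $\Gamma=\Gamma_0+DMD$, and let $\Delta$ be $D^2$ on $T$ and zero elsewhere. Both $\Gamma$ and $\Gamma-\Delta$ have rank $e+t-r=m$, and $U=E\cap\ker\Gamma_0$ has dimension $c-r$. So we have a double point of type $(T,r)$.

Conversely, consider a point of $\DD_{T,r}$, and let $T'=[p]\setminus T$. The block $\Gamma_{T'\times T'}$ annihilates $U$, so it has rank at most $e$. Assume that its rank is $e$. Its kernel is then $U$, which lies in $\ker\Gamma$. Symmetric Gaussian elimination therefore gives $\Gamma=\Gamma_0+\Gamma_1$, where $\rank(\Gamma_0)=e$ and the Schur complement $\Gamma_1$ is supported on $T\times T$. Both $\Gamma_1$ and $\Gamma_1-\Delta$ have rank $m-e=t-r$.

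Write $\Delta=D^2$ and $\Gamma_1=DMD$. Then $0$ and $1$ are eigenvalues of the $t\times t$-matrix $M$ of geometric multiplicity $r$. Assume further that the other $t-2r$ roots of its characteristic polynomial differ from each other and from $0$ and $1$. Then the symmetric matrix $M$ is diagonalizable, hence orthogonally diagonalizable, and $\Psi$ has the form (\ref{eq:Z}). Our two assumptions are Zariski open and hold at (\ref{eq:diagonal}). So they hold on a dense subset of $\DD_{T,r}$, and the first statement follows.

Suppose that $t>2r$ and $r<c$. Then $t<p$, and we can pick $j\notin T$. Use the coordinate $j$ to enlarge the entry $a_1$ in (\ref{eq:Z}) to the rank one projection
\[
\begin{pmatrix}a_1&b\\ b&1-a_1\end{pmatrix},\qquad b^2=a_1(1-a_1),
\]
replace $Q$ by $Q\oplus1$, and set $D_{jj}=0$. This does not change $DMD$, so $Z_{T,r}\subseteq Z_{T\cup\{j\},r+1}$. By repeating this step we reach a type with $t=2r$ or with $r=c$.

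The double points with $r=c$, for all $T$ together, can also be built in stages. Choose $\Sigma$, then a pair $(\Delta,W)$ with $W\cap\ker\Delta=0$, then $W'\subseteq(\Delta W)^\perp$ with $W\cap W'=0$, and then $\Gamma$ as before. So they form an irreducible set, in which the open subset $\DD_{[p],c}$ is dense. Hence $Z_{T,c}\subseteq Z_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Let $Z$ be the union of the listed varieties. By Proposition~\ref{prop:Z} it is the closure of the set of matrices with two regular solutions. Setting $D=0$ shows that $V_{p,m-1}\subseteq Z_{\{1,2\}}$. Hence $Z$ is the closure of the set of matrices with more than one solution.

\smallskip
\emph{Points of $Z$ are singular.} Let $\Psi$ be a smooth point of $V$ with a regular solution $\sigma$. Near $(\Psi,\sigma)$, the map $\pi:\tV\to V$ is a holomorphic map between manifolds of the same dimension. By Proposition~\ref{prop:double}, the zero set of its Jacobian determinant has codimension at least two, so it is empty. Thus $\pi$ maps every neighborhood of $(\Psi,\sigma)$ onto a neighborhood of $\Psi$. If there were a second point of $\tV$ over $\Psi$, then every point close to it would share its image with a point close to $(\Psi,\sigma)$. This contradicts the last statement of Proposition~\ref{prop:double}. So a matrix with two regular solutions is singular, and so is every point of $Z$.

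\smallskip
\emph{Points outside $Z$ are smooth.} Let $\Psi\in V\setminus Z$. Then $g\Psi\in V\setminus Z$ for all $g$ close to the identity. If $\Psi$ had two generalized solutions, then some such $g\Psi$ would have two solutions, which is impossible. So there is only one. Since $g$ is a local isomorphism of $V$, we may assume that it is finite. It is regular because $V_{p,m-1}\subseteq Z$. If it is unramified, then the proper map $\pi$ is an embedding over a neighborhood of $\Psi$, and $\Psi$ is smooth.

Suppose then that $\Delta\ne0$ lies in (\ref{eq:ram}). Let $T$ be its support, $E=\ker\Delta$ and $U=W\cap E$. Choose a complement $H$ of $W$ such that $E=U\oplus(E\cap H)$. With respect to $W\oplus H$, write the bilinear forms $\Gamma$ and $\Delta$, and define a third form, as follows:
\[
\Gamma=\begin{pmatrix}0&0\\0&A\end{pmatrix},\quad
\Delta=\begin{pmatrix}0&B^\top\\B&C\end{pmatrix},\quad
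\Delta_\epsilon=\begin{pmatrix}-\epsilon B^\top(A-\epsilon C)^{-1}B&B^\top\\B&C\end{pmatrix}.
\]
For small $\epsilon$, the form $\Gamma-\epsilon\Delta_\epsilon$ has rank $m$, because its Schur complement vanishes. Since $BU=0$, the form $\Delta_\epsilon$ annihilates $E$. So it is a small perturbation of the non-degenerate form $\Delta$ on $\CCC^T$, and there are matrices $Q_\epsilon\to I$ with $Q_\epsilon^\top\Delta_\epsilon Q_\epsilon=\Delta$. The matrix $\Sigma+Q_\epsilon^\top\Gamma Q_\epsilon$ has the two solutions $\Sigma$ and $\Sigma+\epsilon\Delta$, and it converges to $\Psi$. This contradicts $\Psi\notin Z$.

\smallskip
\emph{The codimension.} All codimensions are taken in $V$. That of $V_{p,m-1}$ is $c+1$. For $|T|=2$, the variety $Z_T$ arises from $V_{p,m-1}$ by letting one off-diagonal entry vary freely. This raises the dimension, since otherwise, by symmetry, every entry could vary freely in $V_{p,m-1}$. So $Z_T$ has codimension exactly $c$. For $|T|=4$ at most six entries of $V_{p,m-2}$ are freed, so the codimension is at least $(c+1)+(c+2)-6\ge c$. This settles the case $c=3$, which consists of $(4,1)$ and $(5,2)$.

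Let $c\ge4$. For $3\le r\le c-1$, the codimension of $Z_T$ is at least $h(2r,r)=r(2c-r-3)/2$. This function is concave in $r$, so it is at least $\min\{3c-9,\binom{c-1}2\}$. For $c\ge5$ this is at least $c$. For $c=4$ it equals $3$, and $3\ge k=6-m$ because $m\ge r=3$. The codimension of $Z_*$ is at least $h(p,c)=k$. Hence the codimension of $Z$ lies between $\min\{c,k\}$ and $c$.

It remains to treat $k<c$. Then either $m\ge c$ or $(p,m)=(7,3)$. We use the type $([p],c)$ in the first case and a type with $(t,r)=(6,3)$ in the second, so that $h=k$. At a general double point of the first type, $W$ is a general subspace. At a general double point with $(t,r)=(6,3)$, for any $m\ge3$, it is general subject to $\dim W_T=3$. In both cases the squares of the coordinate functions are linearly independent on $W$. Indeed, squares of linear forms span the quadratic forms, ternary quadratic forms have dimension six, and $p\le\binom{c+1}{2}$. So $\sigma$ is unramified, and by symmetry so is $\sigma'$. The map $\DD_{T,r}\to V$ is therefore generically finite, and its image has codimension $h=k$.
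\end{proof}

\begin{example}
For the pentad, Theorem~\ref{thm:sing} lists ten varieties with $|T|=2$ and five with $|T|=4$. These are the two symmetry classes that \citet{dss} found by computer. The singular loci of $V_{7,3}$, $V_{8,4}$ and $V_{9,5}$ have codimensions $3$, $2$ and $1$.
\end{example}

\begin{corollary}
Let $m\ge3$ and $k\ge1$. Then $V_{p,m}$ is not normal. If $k\ge2$, then it is not Cohen--Macaulay.
\end{corollary}

\begin{proof}
We have just seen that a general point of $Z_T$ with $|T|=6$ has two unramified solutions. So the proper birational map $\pi$ has a disconnected fiber, and $V$ is not normal by Zariski's main theorem. If $k\ge2$, then $V$ is smooth in codimension one, and Serre's criterion gives the second claim.
\end{proof}

\section{Degrees}\label{sec:degree}

By \citet{harris}, the variety of symmetric $b\times b$-matrices whose kernel has dimension at least $c$ has codimension $n=\binom{c+1}2$ and degree
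\[
\delta_c(b)=\prod_{a=0}^{c-1}\binom{b+a}{c-a}\Big/\binom{2a+1}{a}.
\]
For $0\le b<c$ the variety is empty and $\delta_c(b)=0$. Expanding the binomial coefficients gives
\begin{equation}\label{eq:delta}
\delta_c(b)=\frac{N_c}{n!}\prod_{\substack{i,j\ge1\\ i+j\le c+1}}(b+j-i),
\qquad\text{where}\quad N_c=n!\,\prod_{a=0}^{c-1}\frac{a!}{(2a+1)!}.
\end{equation}
By the formula of \citet{thrall}, $N_c$ is the number of standard shifted tableaux of shape $(c,c-1,\dots,1)$. For $c=2,\dots,6$ it equals $1,2,12,286,33592$.

\begin{theorem}\label{thm:degree}
If $k\ge1$, then
\begin{equation}\label{eq:degree}
\deg V_{p,m}=\sum_{b=0}^{p}(-1)^{p-b}\binom pb\,\delta_c(b).
\end{equation}
In particular, if $k=1$, then $I_{p,m}$ is generated by one irreducible polynomial of degree $pN_c/2$. If $k=0$, then a general matrix in $\SSS^p$ has exactly $N_c$ generalized solutions, and they are all regular.
\end{theorem}

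For matrices that need not be symmetric, the analogous alternating sum arose in the theory of matrix rigidity. It was conjectured by \citet{ghil} and proved by \citet{aluffi} using Segre classes. In our proof, the terms come from the $2^p$ points of $\{0,\infty\}^p$.

\begin{proof}
Let $k\ge0$, so that $\pi:\tV\to V_{p,m}$ is generically finite. Let $\CCC^*$ act by scaling both $\Psi$ and $\sigma$. This action preserves $\tV$. We use the following facts about equivariant cohomology \citep[see][]{fulton}. The equivariant cohomology ring of $\SSS^p$ is $\mathbb Z[u]$, and a cone of codimension $k$ and degree $\delta$ has the class $\delta u^k$. Classes of subvarieties are compatible with pull-back along equivariant submersions. The push-forward of $[\tV]$ to $\SSS^p$ is $\deg(\pi)[V_{p,m}]$, and it can be computed by the localization formula.

For $B\subseteq[p]$, let $\sigma^B$ have coordinates $0$ on $B$ and $\infty$ on the complement $B'$. These are the fixed points in $(\PPP^1)^p$. The tangent weight of $\PPP^1$ is $u$ at $0$ and $-u$ at $\infty$. So the localization formula reads
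\begin{equation}\label{eq:loc}
\deg(\pi)\deg(V_{p,m})\,u^k=\sum_{B\subseteq[p]}\frac{[\tV]\big|_{(0,\sigma^B)}}{(-1)^{p-|B|}\,u^p}.
\end{equation}
Near $(0,\sigma^B)$ we use the coordinates $\Psi$, $\sigma_B$ and $Y=\diag(1/\sigma_i:i\in B')$. Consider the invariant open set on which $I-Y\Psi_{B'\times B'}$ is invertible. There we can solve the equations $w_{B'}=Y(\Psi w)_{B'}$ for $w_{B'}$. This identifies $W(\Psi,\sigma)$ with the kernel of the symmetric matrix
\[
\Psi_{B\times B}-\diag(\sigma_B)+\Psi_{B\times B'}(I-Y\Psi_{B'\times B'})^{-1}Y\,\Psi_{B'\times B}.
\]
This expression defines an equivariant map to $\SSS^{|B|}$, and its first term makes it a submersion. On our open set, $\tV$ is the preimage of the matrices whose kernel has dimension at least $c$. Hence the numerator in (\ref{eq:loc}) is $\delta_c(|B|)u^{n}$. Since $n-p=k$, the sum in (\ref{eq:degree}) equals $\deg(\pi)\deg(V_{p,m})$. For $k\ge1$ we have $\deg(\pi)=1$ by Proposition~\ref{prop:double}.

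The sum is the $p$-th finite difference of the polynomial $\delta_c$ at zero. The roots in (\ref{eq:delta}) add up to zero, so $\delta_c(b)=N_c\,b^n/n!+O(b^{n-2})$. The $p$-th differences of $b^p$ and $b^{p+1}$ at zero are $p!$ and $p!\binom{p+1}2$. So the sum is $pN_c/2$ for $k=1$ and $N_c$ for $k=0$. In the latter case $V_{p,m}=\SSS^p$, and hence $\deg(\pi)=N_c$. The non-regular points have smaller dimension than $\tV$, so they miss the general fiber.
\end{proof}

Table~\ref{tab} lists some values. It agrees with the degrees computed by \citet[Table~1]{dss}, and it supplies their missing entry $\deg V_{9,4}=4368$. The hypersurfaces $V_{5,2}$, $V_{9,5}$, $V_{14,9}$ and $V_{20,14}$ have degrees $5$, $54$, $2002$ and $335920$.

\begin{table}[htbp]
\centering
\begin{tabular}{r|rrrrrr}
$p$&$m=1$&$m=2$&$m=3$&$m=4$&$m=5$&$m=6$\\ \hline
3&[1]\\
4&4\\
5&11&5\\
6&26&45&[2]\\
7&57&259&91\\
8&120&1232&1368&98\\
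9&247&5319&14232&4368&54\\
10&502&21795&124330&101925&8976&[12]
\end{tabular}
\caption{Degrees of $V_{p,m}$. Brackets give the number of solutions when $k=0$.}
\label{tab}
\end{table}

We can now say how complicated the invariants beyond tetrads and pentads must be.

\begin{corollary}\label{cor:growth}
Let $\mu(m)$ be the least number such that, for every $p$, the variety $V_{p,m}$ is the zero set of invariants of degree at most $\mu(m)$. Then
\[
m^{(1/2-o(1))m}\;\le\;\mu(m)\;\le\;(m+1)\,(2m+3)!\;=\;m^{(2+o(1))m}.
\]
\end{corollary}

\begin{proof}
The upper bound follows from Theorems~\ref{thm:equations} and~\ref{thm:finite}. The number $\max_\sigma\dim W(\Psi,\sigma)$ is additive under direct sums. Hence $\Psi\in V_{p,m-1}$ if and only if $\Psi\oplus\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in V_{p+2,m}$, and $\mu$ is non-decreasing. For $m=\binom c2-1$, Theorem~\ref{thm:degree} gives $\mu(m)\ge N_c$. By Stirling's formula, $\log N_c=\frac12n\log n+O(n)$. The lower bound follows because $n/m$ and the ratio of consecutive values of $\binom c2-1$ both tend to one.
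\end{proof}

\section{Admissible solutions on the Ledermann bound}\label{sec:solutions}

We now take $c\ge2$, $m=\binom c2$ and $p=\binom{c+1}2$, so that $k=0$. Consider the $p\times p$ Toeplitz matrix $\Psi_\epsilon$ with entries
\[
\psi_{rs}=\epsilon^{|r-s|}+\epsilon^{2|r-s|}+\dots+\epsilon^{c|r-s|}.
\]
For $0<\epsilon<1$, it is the covariance matrix of a sum of $c$ independent autoregressive processes of order one.

\begin{theorem}\label{thm:real}
For all sufficiently small $\epsilon>0$, the matrix $\Psi_\epsilon$ has exactly $N_c$ complex solutions, and all of them are admissible. The same holds for every real symmetric matrix in a neighborhood of $\Psi_\epsilon$. No matrix has more than $N_c$ isolated solutions.
\end{theorem}

The solutions will be indexed by chains of subsets of $[c]$. A \emph{step of type $0$} adds the element $1$ to a set that does not contain it. For $1\le j<c$, a \emph{step of type $j$} replaces the element $j$ by $j+1$ in a set that does not contain $j+1$. Every step increases the sum of the elements by one. A \emph{chain} is a sequence
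\[
\emptyset=J_0,\ J_1,\ \dots,\ J_p=[c]
\]
in which $J_s$ arises from $J_{s-1}$ by a step, of type $j_s$ say. Reading $J_s$ as the set of row lengths of a shifted Young diagram, we see that chains are the same as standard shifted tableaux of shape $(c,\dots,1)$. So there are $N_c$ of them. A chain is determined by $(j_1,\dots,j_p)$, and exactly $c$ of these numbers are zero. For each chain we shall find a solution with
\begin{equation}\label{eq:limit}
\lim_{\epsilon\to0}\sigma=(c-j_1,\dots,c-j_p).
\end{equation}
The idea of obtaining real solutions from chains by a degeneration comes from real Schubert calculus; see \citet{sottile}.

\begin{example}
For $(p,m)=(6,3)$ there are two chains. Their types are $(0,1,2,0,1,0)$ and $(0,1,0,2,1,0)$. The two solutions converge to $(3,2,1,3,2,3)$ and $(3,2,3,1,2,3)$.
\end{example}

We begin by rewriting the rank condition with transfer matrices. Index the basis vectors $e_a$ of $\CCC^{2c}$ by $a=-c,\dots,-1,1,\dots,c$, in this order. We use the symplectic form $\langle z,z'\rangle=\sum_a\sgn(a)z_az'_{-a}$. Let $v=\sum_a\sgn(a)e_a$, so that $\langle v,z\rangle=\sum_az_a$. For non-zero $\epsilon$ and $x$ define the symplectic matrices $\Phi$ and $\tau(x)$ by
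\[
\Phi e_a=\epsilon^ae_a,\qquad \tau(x)z=z+x^{-1}\langle v,z\rangle\,v .
\]
For $J\subseteq[c]$ let $K_J=J\cup\{-j:j\in[c]\setminus J\}$. The vectors $e_a$, $a\in K_J$, span a Lagrangian subspace $L_J$.

\begin{proposition}\label{prop:transfer}
A vector $\sigma\in(\CCC^*)^p$ is a solution for $\Psi_\epsilon$ if and only if
\[
\Phi\,\tau(\sigma_p)\cdots\Phi\,\tau(\sigma_1)\,L_\emptyset=L_{[c]} .
\]
\end{proposition}

\begin{proof}
For each $w\in\CCC^p$ there is exactly one sequence of vectors with $z(1)\in L_\emptyset$, $z(p+1)\in L_{[c]}$ and $z(s+1)=\Phi(z(s)+w_sv)$. It is given by
\[
z_i(s)=\sum_{r<s}\epsilon^{i(s-r)}w_r,\qquad z_{-i}(s)=\sum_{r\ge s}\epsilon^{i(r-s)}w_r\qquad(i\in[c]).
\]
We have $(\Psi_\epsilon w)_s=\langle v,z(s)\rangle$. So $\Psi_\epsilon w=\Sigma w$ holds if and only if $z(s+1)=\Phi\,\tau(\sigma_s)z(s)$ for all $s$. Hence $\ker(\Psi_\epsilon-\Sigma)$ is isomorphic to the space of vectors in $L_\emptyset$ that the displayed product maps into $L_{[c]}$.
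\end{proof}

The Lagrangian Grassmannian of $\CCC^{2c}$ has dimension $\binom{c+1}2=p$. Its standard chart $\mathcal U_J$ around $L_J$ consists of the subspaces with a basis
\[
e_a+\sum_{b\notin K_J}z_{ab}\,e_b,\qquad a\in K_J .
\]
The Lagrangian conditions are linear relations $z_{ab}=\pm z_{-b,-a}$, so we regard $\mathcal U_J$ as a vector space with origin $L_J$. The matrix $\Phi$ multiplies $z_{ab}$ by $\epsilon^{b-a}$. Accordingly we write
\[
\mathcal U_J=C_J\oplus E_J .
\]
In the contracting part $C_J$ only coordinates with $b>a$ are non-zero, and in the expanding part $E_J$ only those with $b<a$. Thus $C_J$ and $E_J$ are the two opposite Schubert cells through $L_J$. In particular, lower triangular symplectic matrices preserve $C_J$, and upper triangular ones preserve $E_J$.

The free coordinates of $E_J$ correspond to unordered pairs $a,a'\in K_J$, possibly equal, with $a+a'>0$. The larger member of such a pair is some $j\in J$, and there are $j$ choices for the other. So $\dim E_J=\sum_{j\in J}j$. In particular, $E_\emptyset$ and $C_{[c]}$ are zero.

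\begin{proposition}\label{prop:step}
Let $J'$ arise from $J$ by a step of type $j$. Then there is a real point $L^*\in E_J$ such that the map $(L,x)\mapsto\tau(x)L$, defined on $E_J\times\CCC^*$, sends $(L^*,c-j)$ into $C_{J'}$ and is transversal to $C_{J'}$ there.
\end{proposition}

\begin{proof}
The leading principal minor of $\tau(x)$ of order $q$ equals $1-\min\{q,2c-q\}/x$. It has a simple zero at $x_0=c-j$ if $q=c\pm j$, and otherwise it does not vanish at $x_0$. Group the indices into blocks. The blocks of size two are $\{-j-1,-j\}$ and $\{j,j+1\}$ if $j\ge1$, and $\{-1,1\}$ if $j=0$. All other blocks are singletons. The leading minors that end at a block boundary do not vanish at $x_0$. So for $x$ near $x_0$ there is a unique factorization
\[
\tau(x)=P(x)\,H(x)\,Q(x),
\]
with $P$ block lower unitriangular, $H$ block diagonal and $Q$ block upper unitriangular. The factors are holomorphic in $x$ and real for real $x$.

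Let $\Omega$ be the antidiagonal matrix of the symplectic form. The automorphism $X\mapsto\Omega^{-1}X^{-\top}\Omega$ fixes $\tau(x)$ and preserves the three shapes. By uniqueness it fixes the factors, so they are symplectic. Hence $P(x)$ preserves $C_{J'}$ and $Q(x)$ preserves $E_J$, for all $x$ near $x_0$. It therefore suffices to prove the claim for the map $(L,x)\mapsto H(x)L$ at the point $(L_J,x_0)$, and to put $L^*=Q(x_0)^{-1}L_J$.

In each block of size two, the smaller index lies in $K_J$ and the larger one does not. The permutation $\rho$ that swaps the indices within these blocks takes $K_J$ to $K_{J'}$. The upper left entry of each such block of $H(x)$ is a quotient of consecutive leading minors, so it has a simple zero at $x_0$. Hence $H(x_0)L_J=L_{J'}$. Moreover, $H(x_0)=\dot\rho R$, where $\dot\rho$ is a symplectic signed permutation matrix for $\rho$, and $R$ is upper triangular and symplectic. So $H(x_0)$ maps $E_J$ isomorphically onto $\dot\rho E_J$.

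Let $\{a<b\}$ be a block of size two. The two indices of a coordinate of $E_J$ never lie in the same block, so $\rho$ preserves their order. Hence the linear space $\dot\rho E_J$ lies in the hyperplane $z_{ba}=0$ of $E_{J'}$. It equals this hyperplane because $\dim E_{J'}=\dim E_J+1$.

Finally, write $H(x)e_a=\alpha(x)e_a+\beta(x)e_b$. The subspace $H(x)L_J$ has the coordinate $z_{ba}=\alpha(x)/\beta(x)$ in $\mathcal U_{J'}$, and this function has non-zero derivative at $x_0$. So the image of the differential of our map projects onto $E_{J'}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Fix a chain. For $s=1,\dots,p$ introduce the unknowns
\[
\eta_s\in E_{J_{s-1}},\qquad \sigma_s\in\CCC^*,\qquad \xi_s\in C_{J_s}.
\]
They have $(s-1)+1+(p-s)=p$ coordinates. Put $\xi_0=0$ and $\eta_{p+1}=0$. Consider the equations
\begin{equation}\label{eq:system}
\tau(\sigma_s)\,(\Phi\xi_{s-1}+\eta_s)=\xi_s+\Phi^{-1}\eta_{s+1},\qquad s=1,\dots,p,
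\end{equation}
where the sum on the left is taken in $\mathcal U_{J_{s-1}}$ and the sum on the right in $\mathcal U_{J_s}$. Put $L_s=\Phi\xi_s+\eta_{s+1}\in\mathcal U_{J_s}$. Then $L_0=L_\emptyset$ and $L_p=L_{[c]}$. For $\epsilon\ne0$, the equations say that $\Phi\,\tau(\sigma_s)L_{s-1}=L_s$. So they imply that $\sigma$ is a solution for $\Psi_\epsilon$, by Proposition~\ref{prop:transfer}.

Both $\Phi\xi_{s-1}$ and $\Phi^{-1}\eta_{s+1}$ involve only positive powers of $\epsilon$. Hence the system extends holomorphically to $\epsilon=0$, where it splits into the separate equations $\tau(\sigma_s)\eta_s=\xi_s$. By Proposition~\ref{prop:step}, each of these has a real solution with $\sigma_s=c-j_s$ and invertible Jacobian matrix. The implicit function theorem gives a real solution of (\ref{eq:system}) with invertible Jacobian matrix for all small $\epsilon>0$, and it satisfies (\ref{eq:limit}).

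This vector $\sigma$ is isolated among the complex solutions for $\Psi_\epsilon$. Indeed, for fixed $\epsilon$ the subspaces $\Phi\tau(\sigma_s)\cdots\Phi\tau(\sigma_1)L_\emptyset$ depend continuously on $\sigma$. So a nearby solution for $\Psi_\epsilon$ would give a nearby solution of (\ref{eq:system}).

As $\epsilon\to0$ we have $\Psi_\epsilon\to cI$ and $\sigma_s\to c-j_s>0$. Hence $\Gamma=\Psi_\epsilon-\Sigma$ tends to $\diag(j_1,\dots,j_p)$, which has $m$ positive entries. For small $\epsilon$, the matrix $\Gamma$ therefore has $m$ positive eigenvalues. Its rank is at most $m$, so the solution is regular and admissible. Different chains have different limits. We have thus found $N_c$ isolated admissible solutions.

An isolated solution for any matrix is regular, since otherwise $\sigma_1$ could be varied freely. Near such a point, $\pi$ is a holomorphic map between manifolds of the same dimension with an isolated point in its fiber. So it is a finite branched covering of a neighborhood of the image point. By Theorem~\ref{thm:degree}, the degrees of these coverings add up to at most $N_c$. This proves the last statement of the theorem.

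For $\Psi_\epsilon$ it shows that all these degrees are one, so our $N_c$ solutions are unramified. There is no further point of $\tV$ over $\Psi_\epsilon$, because a general point near it would lie in a fiber with more than $N_c$ points. Since $\pi$ is proper, it is a covering with $N_c$ sheets over a neighborhood of $\Psi_\epsilon$. By the implicit function theorem, the sheets are real over real matrices. The $\sigma_s$ and the $m$ non-zero eigenvalues of $\Gamma$ remain positive near $\Psi_\epsilon$.
\end{proof}

\citet{rubin} observed in an example that the likelihood function of factor analysis can have several modes. Up to constants, the log-likelihood for a sample covariance matrix $S$ is $-\log\det\Psi-\trace(S\Psi^{-1})$. We regard it as a function of the pair $(\Sigma,\Gamma)$, so that rotations of the factors are not counted.

\begin{corollary}\label{cor:modes}
Let $m=\binom c2$ and $p\ge m+c$. For all $S$ in a non-empty open set, the likelihood function of the $m$-factor model has at least $N_c=m^{(1/2+o(1))m}$ strict local maxima with $\Sigma>0$. If $p=m+c$, then they are all global maxima. If $p>m+c$, then they have distinct covariance matrices.
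\end{corollary}

\begin{proof}
Let $S_0=\Psi_\epsilon\oplus I_{p-m-c}$. Each solution for $\Psi_\epsilon$ gives an admissible pair $(\Sigma\oplus I,\Gamma\oplus0)$ for $S_0$, which is again regular and unramified. So the map $(\Sigma,\Gamma)\mapsto\Sigma+\Gamma$ is an immersion at these $N_c$ points. As a function of an unrestricted $\Psi$, the log-likelihood for $S_0$ has a maximum with negative definite Hessian at $\Psi=S_0$. The same then holds at our $N_c$ points, and such maxima persist for $S$ near $S_0$.

If $p=m+c$, then they all satisfy $\Sigma+\Gamma=S$ by Theorem~\ref{thm:real}. Let $p>m+c$, so that $k\ge1$. Each maximizer, as a function of $S$, is a local left inverse of the immersion, and hence a submersion. So for $S$ in a dense open subset of a neighborhood of $S_0$, each maximizer is the only solution for its covariance matrix, by Proposition~\ref{prop:double}.
\end{proof}

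\section{The next steps}\label{sec:future}

The equations in Section~\ref{sec:invariants} define $V_{p,m}$ as a set. We have not determined generators of the prime ideal, and the matrix $\mathcal S_{p,m}$ is too large for practical use. For the hypersurfaces, the degree $pN_c/2$ suggests that a much smaller formula might exist.

\begin{question}
For $k=1$, is the generator of $I_{p,m}$ the determinant of a natural matrix whose rows and columns are indexed by standard shifted tableaux?
\end{question}

On the statistical side, the limiting distribution of the likelihood ratio statistic at a singular point depends on the tangent cone of the real model \citep{drton}. Theorem~\ref{thm:sing} says where these cones have to be computed, and the general real points of the varieties $Z_T$ are the natural first cases. Finally, Corollary~\ref{cor:modes} gives only a lower bound for the number of modes. The maximum likelihood degree of $V_{p,m}$ would limit the number of critical points, and it would be interesting to know whether the localization argument of Section~\ref{sec:degree} can be adapted to compute it.

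\end{document}
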